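\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}

\title{Percolation on products of regular graphs of unbounded order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diskin, Erde, Kang and Krivelevich proved that supercritical percolation on a Cartesian product of $t$ connected regular graphs of bounded order has a giant component of the Erd\H{o}s--R\'enyi density, and that all other components are logarithmic. We replace bounded order by an isoperimetric condition which is necessary and sufficient, for every such product with at most $\exp(2^{t/10})$ vertices. The characterisation fails if $1/10$ is replaced by a constant larger than $1$. It also holds for all regular graphs of superlogarithmic degree.

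It follows from upper and lower bounds on the second largest component in terms of a single isoperimetric profile. In particular, the original conclusion holds for all connected regular base graphs of order $O(t)$, and this bound is best possible.
\end{abstract}

\section{Introduction}
\subsection{Background and motivation}
Let $G$ be a $d$-regular graph on $n$ vertices, and let $G_p$ contain each edge of $G$ independently with probability $p=\frac{1+\epsilon}{d}$, where $\epsilon>0$ is a constant. Write $L_1\ge L_2$ for the orders of the two largest components of $G_p$, and $y=y(\epsilon)$ for the positive root of $y=1-e^{-(1+\epsilon)y}$. A sequence of such graphs has the \emph{Erd\H{o}s--R\'enyi component phenomenon} (ERCP) \emph{at $\epsilon$} if \whp\footnote{With probability tending to one along the sequence. For products, the number $t$ of factors tends to infinity, and the factors may depend on $t$.}
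\[
L_1=(1+o(1))yn\qquad\text{and}\qquad L_2=O_\epsilon(\log n).
\]
The classical examples are the complete graph \cite{ER60} and the hypercube $Q^t$ \cite{AKS82,BKL92}.

The hypercube is the simplest Cartesian product. The product $G=\square_{i=1}^tG^{(i)}$ of \emph{base graphs} $G^{(1)},\dots,G^{(t)}$ has vertex set $\prod_iV(G^{(i)})$, and its edges are obtained by changing one coordinate along an edge of the corresponding base graph. We call $G$ a \emph{regular product} if each $G^{(i)}$ is connected and $d_i$-regular on $n_i\ge2$ vertices. Then $n=\prod_in_i$ and $d=\sum_id_i$.

Diskin, Erde, Kang and Krivelevich \cite[Theorem 1]{DEKK22} proved that regular products with $n_i=O(1)$ have the ERCP at every sufficiently small $\epsilon$. They asked whether bounded order can be weakened to bounded degree and, more generally, which assumptions on the base graphs guarantee the ERCP \cite[Section 5]{DEKK22}. This paper addresses these questions for regular base graphs.

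\subsection{Main results}
For $S\subseteq V(G)$ put $\partial S=e(S,S^C)/d$. The probability that $S$ is cut off in $G_p$ is $e^{-\Theta(\partial S)}$. So among $m$ disjoint sets, one expects some to be cut off when their boundaries are of order $\log m$. For $B>0$ we accordingly define
\[
\Psi_B(G)=\max\left\{s\colon \begin{array}{l}\text{for some $m\ge2$ there are disjoint $S_1,\dots,S_m\subseteq V(G)$}\\ \text{with $|S_j|\ge s$ and $\partial S_j\le B\log m$ for all $j$}\end{array}\right\}.
\]
This is non-decreasing in $B$. Since $\partial S\le|S|$, for large $n$ we have
\begin{equation}\label{e:psi}
\lfloor\tfrac B2\log n\rfloor\le\Psi_B(G)\le\max\{|S|\colon |S|\le n/2,\ \partial S\le B\log n\}.
\end{equation}
Our main result says that the ERCP holds exactly when the first bound has the right order.

\begin{theorem}\label{t:main}
Let $G$ be a regular product with $\log n\le2^{t/10}$. The following are equivalent.
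\begin{itemize}
\item[(a)] $G$ has the ERCP at every $\epsilon>0$.
\item[(b)] $G$ has the ERCP at every sufficiently small $\epsilon>0$.
\item[(c)] $\Psi_B(G)=O(\log n)$ for every constant $B>0$.
\end{itemize}
\end{theorem}

We deduce it from the next two theorems. The first also describes $L_2$ when the ERCP fails. Its hypothesis holds, for example, whenever all $n_i\le n^{0.49}$.

\begin{theorem}\label{t:second}
Let $\epsilon>0$, and let $G$ be a regular product such that
\begin{equation}\label{e:star}
n_i\max\{n_j,d\}\le n/\log^6n\qquad\text{for all }i\ne j.
\end{equation}
Put $b=\frac{1}{40(1+\epsilon)y}$. There are $B,c>0$, depending only on $\epsilon$, such that the following hold.
\begin{itemize}
\item[(i)] \textbf{Whp} $L_1=(1+o(1))yn$ and $L_2\le2\Psi_B(G)$.
\item[(ii)] If also $\log n\le2^{t/10}$, then \whp{} $L_2\ge c\Psi_b(G)$.
\end{itemize}
\end{theorem}

Note that $b\to\infty$ as $\epsilon\to0$. The second theorem needs no product structure.

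\begin{theorem}\label{t:dense}
Statements (a), (b) and (c) of Theorem \ref{t:main} are equivalent for every sequence of $d$-regular graphs with $d/\log n\to\infty$.
\end{theorem}

Estimating $\Psi_B$ gives explicit statements, none of which assumes any expansion of the base graphs.

\begin{corollary}\label{c:explicit}
Let $\epsilon>0$ and $M\ge1$ be constants, and let $G$ be a regular product.
\begin{itemize}
\item[(i)] If $n_i\le Mt$ for all $i$, then $G$ has the ERCP at $\epsilon$.
\item[(ii)] If $d_i\le Md_j$ for all $i,j$, and $\log n\le2^{t/10}$, then $G$ has the ERCP at $\epsilon$.
\item[(iii)] If the base graphs are all equal to one graph, of any order and degree, then \whp{} $L_1=(1+o(1))yn$ and $L_2=O_\epsilon\big((\log n)^{t/(t-3)}\big)$.
\end{itemize}
\end{corollary}

Part (ii) covers base graphs of bounded degree. Examples in Section \ref{s:examples} show that our hypotheses cannot be weakened much:
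\begin{itemize}
\item In Corollary \ref{c:explicit}(i), $Mt$ cannot be replaced by any function which is $\omega(t)$.
\item In \eqref{e:star}, $n/\log^6n$ cannot be replaced by $O(n)$.
\item In Theorem \ref{t:main}, Theorem \ref{t:second}(ii) and Corollary \ref{c:explicit}(ii), $1/10$ cannot be replaced by a constant larger than $1$.
\end{itemize}

\subsection{Comparison with previous results}
Lichev \cite{L22} found a component of linear order in products of bounded-degree graphs whose isoperimetric constants are at least $t^{-O(1)}$. In \cite{DEKK23} this was relaxed to $t^{-t^{1/4}}$, with the conclusions $L_1=(1+o(1))yn$ and $L_2=o(n)$. These papers allow irregular base graphs, which we do not treat.

The closest earlier result on $L_2$ is due to Diskin and Krivelevich \cite{DK24}. It gives sufficient conditions for the ERCP in regular graphs, and recovers the theorem of \cite{DEKK22}. The conditions include $e(S,S^C)=\Omega(|S|)$ for $|S|\le n/2$, and $\partial S\ge(1-\epsilon^3)|S|$ for sets of order up to about $d\log n$. They are tight in the sense that slightly weaker ones admit counterexamples, but they are not necessary. The first fails for the $t$-th power of the cycle $C_t$ and the second for $K_t\square Q^{t-1}$, while Corollary \ref{c:explicit}(i) covers both graphs.

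Several of our tools come from elsewhere. Hartarsky, Severo and Teixeira \cite{HST26} bound separation probabilities in terms of minimum cuts. They repeatedly contract the smallest part of a partition along a random edge, a variant of Karger's algorithm which they credit to the recent solution of a question of Benjamini and Schramm. We use the same order of contraction. Their theorem requires $pd$ to be a large constant, and the main work in Section \ref{s:connect} is to reach $pd=1+\epsilon$. We pass from separation probabilities to components by a sprinkling argument of Hutchcroft \cite{H22}, also used in \cite{DERST26} to bound the tail of finite clusters in infinite transitive graphs. Lemma \ref{l:entropy} is an instance of the entropy method of Diskin and Samotij \cite{DS24}, and Lemma \ref{l:conn} uses the decomposition of Bencz\'ur and Karger \cite{BK02}.

\subsection{Structure of the paper}
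Section \ref{s:prelim} collects notation and auxiliary results. Section \ref{s:connect} bounds the probability that two large sets are separated. Sections \ref{s:upper} and \ref{s:lower} prove the two parts of Theorem \ref{t:second}, and Section \ref{s:dense} proves Theorems \ref{t:dense} and \ref{t:main}. Section \ref{s:examples} contains the proof of Corollary \ref{c:explicit} and the examples. Section \ref{s:discussion} lists what remains open.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation and terminology}
Throughout, $G=(V,E)$ is $d$-regular with $d\to\infty$, and all inequalities are claimed only far enough along the sequence. Put
\[
\lambda=1+\epsilon,\qquad\lambda_0=1+\epsilon/3,\qquad\delta=\min\{\epsilon/3,1\},
\]
and fix $\gamma>0$ with $(1-4\gamma)\lambda_0>1$. A set or component is \emph{big} if it has at least $\gamma d$ vertices. The letters $c,C$ denote positive constants depending only on $\epsilon$, which may change between occurrences. For disjoint $A_1,A_2\subseteq V$ let
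\[
\kappa(A_1,A_2)=\min\{\partial S\colon A_1\subseteq S\subseteq V\setminus A_2\}.
\]

Given weights $w\colon E\to[0,\infty)$, the multigraph $G(w)$ has $\Po(w_e)$ copies of each edge $e$, independently. Up to multiplicities, $G_p$ corresponds to the constant weight $-\log(1-p)\ge\lambda/d$. We therefore view $G_p$ as a union of three independent layers, of weights $\lambda_0/d$, $\delta/d$ and at least $\delta/d$. We write $\Gamma_0$ for the first layer and $\Gamma_1$ for the union of the first two. The component of $v$ in a graph $\Gamma$ is $C_v(\Gamma)$.

\subsection{Preliminary lemmas}
The first lemma is standard.

\begin{lemma}\label{l:local}
Let $\Gamma$ be $G_p$ or $\Gamma_0$, and let $y'$ be $y(\epsilon)$ or $y(\epsilon/3)$, respectively.
\begin{itemize}
\item[(i)] Explore the components of $\Gamma$ meeting a fixed set, one after another. For $1\le s\le\gamma d$, the probability that some component is completed when exactly $s$ vertices have been found in total is at most $e^{-cs}$. In particular, \whp{} every component is big or has order at most $C\log n$.
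\item[(ii)] Let $\ell$ be a constant, let $A\subseteq V$, and let $a_v\in[0,1]$ for $v\in A$. Then the variance of $\sum_{v\in A}a_v\mathbf 1[|C_v(\Gamma[A])|\ge\ell]$ is $O_{\epsilon,\ell}(\sum_va_v)$.
\item[(iii)] \textbf{Whp} the big components of $\Gamma$ cover $(y'+o(1))n$ vertices.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), fewer than $s$ of the first $s(d-s)$ edges queried must be present. The expected number is at least $((1-\gamma)\lambda_0-o(1))s$, so Chernoff's bound applies.

For (ii), suppose that $u,v$ both lie in components of order at least $\ell$. Then either these two events occur disjointly, or $u,v$ are within distance $2\ell$ in $\Gamma$. By the BK inequality \cite{G99}, the covariance of the two events is at most the probability of the second alternative. For fixed $u$, these probabilities sum to at most $\sum_{i\le2\ell}\lambda^i$.

For (iii), comparison with a branching process gives $\PP[|C_v(\Gamma)|\ge\ell]=y_\ell+o(1)$ uniformly in $v$, where $y_\ell\to y'$ as $\ell\to\infty$. By (i), the expected number of vertices in components with order in $[\ell,\gamma d)$ is $O(e^{-c\ell})n$. Apply (ii) and let $\ell\to\infty$.
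\end{proof}

\begin{lemma}\label{l:poisson}
Let $N\sim\Po(\mu)$ with $\mu>0$.
\begin{itemize}
\item[(i)] If $\mu\ge1$, then $\max\{N-1,0\}$ stochastically dominates $\Po(\mu-\sqrt\mu)$.
\item[(ii)] If $N$ is independently replaced by $0$ with probability $\eta$, the result stochastically dominates $\Po(\theta\mu)$, where $\theta=\max\{1-\eta e^\mu,\frac{1-\eta}{1+\mu}\}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), let $\nu=\mu-\log(1+\mu)\ge\mu-\sqrt\mu$. The laws of $\max\{N-1,0\}$ and $\Po(\nu)$ have the same mass at $0$. At $j\ge1$ the ratio of their masses is $\frac{\mu}{1+\mu}\cdot\frac{(\mu/\nu)^j}{j+1}$. This expression is log-convex in $j$ and is less than $1$ at $j=0$. So the ratio is at most $1$ up to some point and larger than $1$ afterwards, which gives the domination.

For (ii), define $\theta'\le1$ by $1-e^{-\theta'\mu}=(1-\eta)(1-e^{-\mu})$. Our variable has the same mass at $0$ as $\Po(\theta'\mu)$, and a Poisson variable conditioned to be positive is stochastically increasing in its parameter. Hence it dominates $\Po(\theta'\mu)$. Finally, $(1-\theta')\mu=\log(1+\eta(e^\mu-1))\le\eta\mu e^\mu$, and $\theta'\mu\ge(1-\eta)(1-e^{-\mu})\ge(1-\eta)\frac{\mu}{1+\mu}$.
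\end{proof}

We also use the following two known results.

\begin{lemma}[\cite{KS96}]\label{l:karger}
If every cut of an $N$-vertex weighted graph has weight at least $x>0$, then for every integer $k\ge1$ at most $N^{2k}$ cuts have weight at most $kx$.
\end{lemma}

\begin{lemma}[\cite{S93}]\label{l:sid}
Let $T$ be a tree on $r$ vertices, let $(X_z)_{z\in V(T)}$ be independent and identically distributed, and let $F$ be a bounded, symmetric, non-negative function. Then $\EE\prod_{zz'\in E(T)}F(X_z,X_{z'})\ge(\EE F(X,X'))^{r-1}$, where $X,X'$ are independent copies of $X_z$.
\end{lemma}

\subsection{Isoperimetry}
Here $G$ is a regular product with $d_1\ge\dots\ge d_t$, and $d_*=d_{\lceil3t/4\rceil}$. For a non-empty set $S$, let $\rho_i|S|$ be the number of edges leaving $S$ in direction $i$. Put $\rho=\rho(S)=\sum_i\rho_i$, so that $\partial S=\rho|S|/d$.

\begin{lemma}\label{l:entropy}
We have $|S|\ge\prod_is_i$, where $s_i=\max\{(d_i+1)^{1-\rho_i/d_i},(\rho_i+1/n_i)^{-1}\}\ge1$.
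\end{lemma}
\begin{proof}
Let $\xi$ be uniform in $S$, and let $a_i$ be the number of vertices of $S$ which agree with $\xi$ outside coordinate $i$. Then $h_i=\EE\log a_i$ is the entropy of $\xi_i$ given the other coordinates, so $\sum_ih_i\le\log|S|$ by the chain rule.

An $a$-set in $G^{(i)}$ has at least $a\max\{d_i+1-a,0\}\ge ad_i\big(1-\frac{\log a}{\log(d_i+1)}\big)$ boundary edges. By connectivity it also has at least $1-a/n_i$ of them. Hence $\rho_i\ge d_i\big(1-\frac{h_i}{\log(d_i+1)}\big)$ and, by Jensen's inequality, $\rho_i\ge e^{-h_i}-1/n_i$. Thus $e^{h_i}\ge s_i$.
\end{proof}

\begin{lemma}\label{l:iso}
(i) If $|S|\le2^{t/2}d$, then $\rho\ge td_*/5$.

(ii) If \eqref{e:star} holds and $16d/t\le|S|\le n/2$, then $\partial S\ge\min\{(t|S|/d)^{1/4},\log^3n\}$.
\end{lemma}
\begin{proof}
(i) The function $\log(1+x)/x$ is decreasing. Using only the first $\lceil3t/4\rceil$ factors in Lemma \ref{l:entropy}, we get
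\[
2^{t/2}td_1\ge|S|\ge(d_1+1)(d_*+1)^{3t/4-1-\rho/d_*}.
\]
So $\rho/d_*\ge t/4-1-\log_2t\ge t/5$.

(ii) Let $\sigma=|S|/d$, so $\partial S=\rho\sigma$. If $\sigma\le2^{t/2}$, then $\partial S\ge t\sigma/5\ge(t\sigma)^{1/4}$ by (i). If $\sigma>2^{t/2}$ and $\rho\ge\sigma^{-2/3}$, then $\partial S\ge\sigma^{1/3}\ge(t\sigma)^{1/4}$.

Suppose then that $\sigma>2^{t/2}$ and $\rho<\sigma^{-2/3}$. We have $s_1\ge(d_1+1)2^{-\rho_1}\ge\frac d{2t}$. Let $I=\{i\colon\rho_in_i\ge\frac1{2t}\}$. Then
\[
s_i\ge\frac1{3t\rho}\quad(i\in I),\qquad\prod_{i\notin I}s_i\ge e^{-1/2}\prod_{i\notin I}n_i.
\]
As $|S|\le n/2$, the set $I$ is non-empty. If it contained two indices other than $1$, we would get $\sigma\ge\frac1{18t^3\rho^2}>\frac{\sigma^{4/3}}{18t^3}$, which is false. If $I=\{i\}$, then $\partial S\ge\frac{n}{6tdn_i}$. If $I=\{1,i\}$ with $i\ne1$, then $\partial S\ge\frac n{12t^2n_1n_i}$. Both bounds exceed $\log^3n$, by \eqref{e:star} and $t\le\log_2n$.
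\end{proof}

In particular, under \eqref{e:star}, whenever $2\le x=O(\log n)$,
\begin{equation}\label{e:size}
|S|\le n/2\ \text{ and }\ \partial S\le x\qquad\Longrightarrow\qquad|S|\le dx^4/t\le d\log^4n.
\end{equation}

\section{Connecting two big sets}\label{s:connect}
This section proves the following estimate.

\begin{proposition}\label{p:two}
Let $G$ be a regular product satisfying \eqref{e:star}, and let $A_1,A_2$ be disjoint big sets. Give every edge weight $\delta/d$, and add $\lambda_0/d$ to the weight of every edge disjoint from $A_1\cup A_2$. Then the probability that $G(w)$ has no path from $A_1$ to $A_2$ is at most $e^{-c\kappa(A_1,A_2)}$.
\end{proposition}

We contract $G$ until only two parts remain. No step will decrease the probability of separation, and in total each edge will lose only a constant factor of its weight. Contracting a part with large boundary weight is cheap, but a single vertex has boundary weight only about $\lambda$. We therefore first use the supercritical weight $\lambda_0/d$ to build trees of large constant order.

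\subsection{Reductions}
A \emph{state} consists of edge weights $w$ and a partition of $V$ in which some parts are \emph{terminals} and the others are \emph{free}. Its \emph{value} is the probability that, after each part is contracted to a point, the terminals do not all lie in one component of $G(w)$. A state \emph{reduces} to any state whose value is at least as large. For instance, lowering weights is a reduction. A free part merged with a terminal becomes part of that terminal.

\begin{lemma}\label{l:moves}
(i) Suppose that the edges leaving a free part $P$ have total weight $\mu\ge1$. Then the state reduces to one in which these weights are multiplied by $1-\mu^{-1/2}$ and $P$ is merged with another part.

(ii) Suppose that the edges at a free singleton $\{v\}$ have total weight at most $1$, and that a set $F$ of them has weight at least $\alpha>0$. Then the state reduces to one in which all weights at $v$ are multiplied by $\alpha/16$ and $v$ is merged with another part along an edge of $F$.
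\end{lemma}
\begin{proof}
(i) Generate the copies leaving $P$ as $e_1,\dots,e_N$, where $N\sim\Po(\mu)$ and $e_1,e_2,\dots$ are chosen independently in proportion to weight. Merge along $e_1$, even if $N=0$, and keep $e_2,\dots,e_N$. This creates no new connection between terminals: either $e_1$ is present, or $P$ is free and isolated. By Lemma \ref{l:poisson}(i), given $e_1$, the kept copies dominate those produced by the reduced weights. So the old value is at most the average over $e_1$ of the new value, and some choice of $e_1$ works.

(ii) Split each weight at $v$ into two halves. Choose $e_1$ as above, using the first halves of the edges of $F$. With probability at least $1-e^{-\alpha/2}\ge\alpha/4$, independently of $e_1$, at least one such copy is present. In that case keep the copies coming from the second halves, and otherwise delete them. Again, merging along $e_1$ creates no new connection between terminals. By Lemma \ref{l:poisson}(ii), the kept copies dominate those produced by $\alpha/8$ times the second halves.
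\end{proof}

\subsection{Building a tree}
Fix $a$ with $1<a<(1-2\gamma)\lambda_0$, and let $g=\lceil\log_a2\rceil$. Let $k$ be a large constant integer, to be chosen later, and put $h=gk^2$. For $Z\subseteq V$ define
\[
Z_0=Z,\qquad Z_{i+1}=Z_i\cup\{v\colon v\text{ has at least $\gamma d$ neighbours in }Z_i\}.
\]

\begin{lemma}\label{l:tree}
There is $c_0\in(0,1)$, depending on $\epsilon$ but not on $k$, with the following property. Consider a state in which the vertices outside $Z$ are free singletons. Suppose that each weight is the sum of a \emph{reserve} weight, which is at most $\delta/d$, and a \emph{main} weight, which is $\lambda_0/d$ on edges disjoint from $Z$ and $0$ elsewhere. If $Z_h\ne V$, then there is $T\subseteq V\setminus Z$ such that:
\begin{itemize}
\item[(i)] either $|T|\ge2^{k^3}$, or some $R\subseteq T$ satisfies $|R|\ge2^k$ and $e(R,Z)\ge\gamma d|R|$;
\item[(ii)] the state reduces to the one in which $T$ is a single free part, and the edges meeting $T$ lose their main weight and have their reserve weight multiplied by $c_0k^{-3}$.
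\end{itemize}
\end{lemma}
\begin{proof}
Give the edges disjoint from $Z$ independent exponential labels of rate $1/d$. Such an edge has a main copy if and only if its label is at most $\lambda_0$. We grow a tree $T$ using only the order of the labels. Some of its edges may thus be absent, and we account for them afterwards.

\emph{Generations.} Start with a root outside $Z_h$, which forms the first \emph{population}. In generation $i=0,1,\dots$, let $R$ be the current population and let $Z'=Z_{\max\{h-i-1,0\}}$. If $e(R,Z')\ge\gamma d|R|$, stop. Otherwise add a prescribed number of children, at most $\lceil a|R|\rceil$, one at a time. Each child is added along the edge of smallest label from $R$ to $V\setminus(Z'\cup T)$. The next population is a subset of these children.

For $i<h$ the population avoids $Z_{h-i}$, so each of its members has fewer than $\gamma d$ neighbours in $Z'$. Hence we do not stop before generation $h$.

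\emph{Phases.} The generations are grouped into phases $j=0,\dots,k^3-1$. Phase $j$ starts with a population of size $m=2^j$, and the descendants of each of its members form a \emph{family}. The phase has $j+1$ rounds. In a round, we repeatedly replace the population $R$ by $\min\{\lceil a|R|\rceil,2m\}$ children, until it has size $2m$. This takes at most $g$ generations.

After round $i\le j$ we keep only $m$ members in the population, taken from the $2^{j-i}$ largest families in it. This is possible since, inductively, at most $2^{j-i+1}$ families are represented. The discarded members stay in $T$. After round $j+1$ we keep all $2m$ members. Consequently:
\begin{itemize}
\item phase $j$ has at most $g(j+1)$ generations, each with $2^j\le|R|\le2^{j+1}$;
\item its final population descends from a single member of its initial population.
\end{itemize}
The first $k$ phases take at most $h$ generations. So if we stop early, then $Z'=Z$ and $|R|\ge2^k$, and otherwise $|T|\ge2^{k^3}$. This proves (i) for every outcome. Also, $|T|$ is bounded independently of $d$.

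\emph{Failures.} A generation \emph{fails} if it selects an edge with label larger than $\lambda_0$. No edge is examined in two generations. By the memoryless property, conditionally on the whole sequence of selected edges, the increments of the selected labels within the generations are independent exponential variables. Their rates are at least $(1-2\gamma)|R|$, because at least $(1-\gamma)d|R|-|T||R|$ edges are eligible at each step. Thus, conditionally, the generations fail independently, and one in phase $j$ fails with probability at most
\[
\PP\big[\Po((1-2\gamma)\lambda_0|R|)<a|R|\big]\le e^{-c_12^j},
\]
for some $c_1=c_1(\epsilon)\in(0,1)$.

Let $D_j$ consist of the root and the vertices added in phases $0,\dots,j+1$, so $|D_j|\le g(j+2)2^{j+3}$. If there is no failure, then $T$ is connected by main copies. If the last failure is in phase $j$, then $T\setminus D_j$ lies in one component of the main copies. Indeed, its vertices all descend from one vertex through edges selected in phases $j+1$ and later.

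\emph{The reduction.} For each $j$ and each failed generation of phase $j$, delete all reserve copies meeting $D_j$. Then delete all main copies meeting $T$, and contract $T$. By the last paragraph, this creates no new connection between terminals. The labels of edges disjoint from $T$ have not been examined. It remains to compare the surviving reserve copies with independent ones.

Before the deletions, thin the reserve copies meeting $T$, multiplying their weights by $c_1/(32gk^3)$. The reserve weight meeting $D_j$ is then at most $c_12^{j-1}$. Apply Lemma \ref{l:poisson}(ii) to the deletions, one generation at a time. A generation of phase $j$ costs a factor no worse than $1-e^{-c_12^j}e^{c_12^{j-1}}$. The product of all these factors is at least
\[
c_2=\prod_{j\ge0}\big(1-e^{-c_12^{j-1}}\big)^{g(j+1)}>0.
\]
With $c_0=c_1c_2/(32g)$, the old value is therefore at most the average over outcomes of the value of the state in (ii). Some outcome gives the required $T$.
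\end{proof}

\subsection{Proof of Proposition \ref{p:two}}
Start with terminals $A_1,A_2$, with all other vertices as free singletons, and with $Z=A_1\cup A_2$. Apply Lemma \ref{l:tree} repeatedly, adding each tree to $Z$, until $Z_h=V$. Then discard the remaining main weights.

Put $\theta_0=c_0k^{-3}$ and $\theta_{i+1}=\gamma\delta\theta_i/16$. For $i=0,\dots,h-1$ in turn, merge each vertex of $Z_{i+1}\setminus Z_i$ along an edge to $Z_i$, using Lemma \ref{l:moves}(ii) with $\alpha=\gamma\delta\theta_i$. This is allowed because, inductively, each vertex of $Z_i$ has contributed a factor of at least $\theta_i$ to the weights at it.

Call the resulting weights $w^0$. They are at least $\delta\theta_0^2/d$ inside $Z$, and at least $\beta/d$ everywhere, where $\beta=\delta\theta_h^2=e^{-O(k^2)}$. Every free part now contains exactly one tree. Fix $k$ so large that
\[
\mu_0:=\min\{\beta2^{k^3-1},\ \gamma\delta\theta_0^22^{k-1}\}\ge1600.
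\]
If $P$ is a union of $q$ free parts and $|P|\le\gamma d/2$, then the $w^0$-weight leaving $P$ is at least $q\mu_0$. Indeed, a tree of the first kind in Lemma \ref{l:tree}(i) sends at least $2^{k^3}d/2$ edges out of $P$. A tree of the second kind sends at least $\gamma d|R|/2$ edges to $Z\setminus P$.

We now apply Lemma \ref{l:moves}(i) in two stages. In the first, while there are free parts of order at most $\gamma d/2$, we choose among them one with the fewest trees. In the second, we always choose a smallest free part, until none is left. Each application charges $\mu^{-1/2}$ to every vertex of the chosen part. We claim that no vertex is charged more than $1/4$ in total. While this holds, all weights are at least $w^0/2$, so by induction we may assume this bound when estimating the next charge.

Fix a vertex and consider the chosen parts containing it. In the first stage, the number of trees at least doubles from one to the next. The charge is thus at most $\sum_{i\ge0}(2^i\mu_0/2)^{-1/2}\le1/8$.

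In the second stage their orders exceed $\gamma d/2$ and at least double each time, so there are $O(\log n)$ of them. At most one has order above $n/2$, and its complement is big. By Lemma \ref{l:iso}(ii), the charge is
\[
O\Big(\sum_{i\ge0}(2^it)^{-1/8}+\log n\cdot\log^{-3/2}n\Big)=o(1).
\]
This proves the claim. At the end there are two parts, containing $A_1$ and $A_2$, and all weights are at least $\beta/(2d)$. This state has value at most $e^{-\beta\kappa(A_1,A_2)/2}$. \qed

\section{The upper bound}\label{s:upper}
In this section $G$ is a regular product satisfying \eqref{e:star}. We first show that a big component is unlikely to miss the giant unless a small cut separates the two. We then use $\Psi_B$ to limit the places where such cuts occur.

\subsection{Big components are separated by small cuts}
Let $\mathcal E(u,v,x)$ be the event that $K=C_v(G_p)$ and $X=C_u(\Gamma_0)$ are big and disjoint, and that $\kappa(K,X)\ge x$.

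\begin{lemma}\label{l:pair}
For all $u,v\in V$ and $x\ge0$, we have $\PP[\mathcal E(u,v,x)]\le e^{-cx}$.
\end{lemma}
\begin{proof}
We adapt the argument of \cite{H22}. Write $\mathcal E$ for the event, and put $U=C_u(\Gamma_1)$ and $\tau=\delta e(K,U)/d$.

Condition on values of $K$ and $X$ for which $\mathcal E$ holds. The first layer is unconditioned on edges disjoint from $K\cup X$, and the second layer on edges disjoint from $K$. Add new independent copies of weight $\delta/d$ on the edges meeting $K$. Then $K$ and $X$ remain separated in these layers exactly when no new copy joins $K$ to $U$. Proposition \ref{p:two} therefore gives $\EE[\mathbf 1_{\mathcal E}e^{-\tau}]\le e^{-cx}$.

Next condition instead on $\Gamma_1$ and on $G_p-U$. For $\mathcal E$ to hold, we need $v\notin U$, and the third layer must have no edge between $U$ and $K'=C_v(G_p-U)$. In that case $K=K'$. This has conditional probability at most $e^{-\delta e(K',U)/d}$, so $\EE[\mathbf 1_{\mathcal E}e^\tau]\le1$. The Cauchy--Schwarz inequality completes the proof.
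\end{proof}

\begin{lemma}\label{l:giant}
\textbf{Whp} the following hold. We have $L_1=(1+o(1))yn$, and a largest component $X$ of $\Gamma_0$ has order at least $cn$. Every big component $K$ of $G_p$ not containing $X$ lies in a set $S$, connected in $G$, with
\[
|S|\le d\log^4n\qquad\text{and}\qquad\partial S=\kappa(K,X)\le C\log n.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{l:iso}(ii), any two disjoint big sets have $\kappa\ge x_0:=(\gamma t)^{1/4}$. By Lemma \ref{l:pair}, \whp{} $\mathcal E(u,v,x_0)$ holds for only $o(n^2)$ pairs. By Lemma \ref{l:local}(iii), $\Omega(n)$ vertices $u$ lie in big components of $\Gamma_0$. For one of them, $C_u(G_p)$ contains all but $o(n)$ of the vertices in big components of $G_p$. Lemma \ref{l:local}(iii) now gives $L_1=(1+o(1))yn$. Applying this with $\epsilon/4$ in place of $\epsilon$ gives $|X|\ge cn$.

By a union bound, \whp{} no event $\mathcal E(u,v,C\log n)$ holds, so $\kappa(K,X)\le C\log n$ for every $K$ as in the statement. Let $S\supseteq K$ attain $\kappa(K,X)$. Passing to the component of $G[S]$ containing $K$, we may assume that $S$ is connected. By \eqref{e:star} we have $|S^C|\ge|X|>d\log^4n$. Hence \eqref{e:size} shows first that $|S^C|>n/2$, and then that $|S|\le d\log^4n$.
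\end{proof}

\subsection{Proof of Theorem \ref{t:second}(i)}
Let $B$ be a large constant and write $\Psi=\Psi_B(G)$. By \eqref{e:psi} and Lemma \ref{l:local}(i), \whp{} every component of order more than $2\Psi$ is big.

For an integer $x$ with $x_0\le x\le C\log n+1$, let $\mathcal S_x$ be the family of sets $S$ with $|S|\le n/2$ and $\partial S\le x$. Choose $S_1,\dots,S_m\in\mathcal S_x$ greedily, for as long as possible, so that each $D_j=S_j\setminus\bigcup_{i<j}S_i$ has more than $\Psi$ vertices. Let $Y_x=\bigcup_jS_j$. Then
\begin{equation}\label{e:cover}
|S\setminus Y_x|\le\Psi\qquad\text{for every }S\in\mathcal S_x.
\end{equation}
An edge leaving some $D_j$ leaves some $S_i$, so $\sum_j\partial D_j\le2mx$. Hence at least $m/2$ of the disjoint sets $D_j$ have $\partial D_j\le4x$. The definition of $\Psi$ forces $m/2\le e^{4x/B}$. By \eqref{e:size}, $|Y_x|\le2dx^4e^{4x/B}$.

Suppose that the conclusions of Lemma \ref{l:giant} hold, and that a big component $K$ of order more than $2\Psi$ does not contain $X$. Let $x=\lceil\kappa(K,X)\rceil$. Then $K$ lies in a member of $\mathcal S_x$, so $|K\cap Y_x|\ge|K|/2\ge\gamma d/2$ by \eqref{e:cover}. Thus $\mathcal E(u,v,x-1)$ holds for at least $cn\gamma d/2$ pairs $(u,v)\in V\times Y_x$. By Lemma \ref{l:pair} and Markov's inequality, the probability that this happens for some $x$ is at most
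\[
\sum_{x\ge x_0}Cx^4e^{4x/B-cx},
\]
which is $o(1)$ if $B\ge8/c$. \qed

\section{The lower bound}\label{s:lower}
A set with small boundary is likely to contain a big component which is cheap to cut off. The sets in the definition of $\Psi_b$ need not be connected, so this component may be much smaller than $\Psi_b$. We will use the product structure to join many translates of it. The first subsection applies to all regular graphs.

\subsection{Cutting off components}
\begin{lemma}\label{l:trap}
Let $A$ be non-empty with $\partial A\le\gamma|A|$. With probability at least $c$, the graph $G_p[A]$ has a big component $X$ with
\[
\zeta(X):=\frac{e(X,A^C)}d\le\min\Big\{3y\,\partial A+C,\ C|X|\frac{\partial A}{|A|}\Big\}.
\]
\end{lemma}
\begin{proof}
Let $P$ be the adjacency matrix of $G[A]$ divided by $d$. Choose $f\in[0,1]^A$ minimising
\[
\tfrac12\langle f,f-Pf\rangle-2\gamma\langle f,f\rangle+\gamma\sum_vf(v).
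\]
At $f\equiv1$ this equals $\partial A/2-\gamma|A|\le-\gamma|A|/2$. The first and third terms are non-negative, so the minimiser has $\sum_vf(v)\ge\langle f,f\rangle\ge|A|/4$. Where $f(v)>0$, the partial derivative is non-positive, that is,
\begin{equation}\label{e:sub}
Pf(v)-\gamma\ge(1-4\gamma)f(v).
\end{equation}

Fix $\theta>0$ with $(1-4\gamma)\lambda(1-e^{-\theta})\ge\theta$. Explore the component of $v$ in $G_p[A]$ one active vertex at a time, until it is complete or at least $\gamma d$ vertices have been found. When $u$ is processed, its undiscovered neighbours have total $f$-value at least $(1-4\gamma)df(u)$, by \eqref{e:sub}. As $1-e^{-\theta s}\ge(1-e^{-\theta})s$ on $[0,1]$, its children $u'$ satisfy
\[
\EE\exp\Big(-\theta\sum_{u'}f(u')\Big)\le\exp\big(-(1-4\gamma)\lambda(1-e^{-\theta})f(u)\big)\le e^{-\theta f(u)}.
\]
So $\exp(-\theta\sum_{u\text{ active}}f(u))$ is a supermartingale. It ends at $1$ if the component is not big. Hence the component is big with probability at least $1-e^{-\theta f(v)}\ge(1-e^{-\theta})f(v)$.

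Let $W$ be the union of the big components of $G_p[A]$, and put $c=(1-e^{-\theta})/16$. Then $\EE|W|\ge4c|A|$, so $|W|\ge2c|A|$ with probability at least $2c$.

Choose a constant $\ell$ such that $\PP[|C_v(G_p)|\ge\ell]\le2y$ for all $v$. Apply Lemma \ref{l:local}(ii) with $a_v=\zeta(\{v\})$, which sum to $\partial A$. By Chebyshev's inequality,
\[
\PP[\zeta(W)>3y\,\partial A+C]\le\frac{O_\epsilon(\partial A)}{(y\,\partial A+C)^2}\le c
\]
for large $C$. So with probability at least $c$ we have both $\zeta(W)\le3y\,\partial A+C$ and $\zeta(W)/|W|\le\partial A/(2c|A|)$. Take the component $X\subseteq W$ minimising $\zeta(X)/|X|$.
\end{proof}

\begin{lemma}\label{l:isolate}
Suppose that some edges of $G_p$ have been exposed, and that $X_1,\dots,X_N$ are disjoint sets, $N\ge2$, each connected by exposed edges. Suppose that all exposed edges leaving each $X_i$ are absent, and that at most $\mu d/(2\lambda)$ unexposed edges leave it. Then at least two of the $X_i$ are components of $G_p$ with probability at least $e^{-2\mu}$. This happens \whp{} if $Ne^{-\mu}/(1+\mu)\to\infty$.
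\end{lemma}
\begin{proof}
Since $1-p\ge e^{-2p}$, each $X_i$ is a component with probability $\pi_i\ge e^{-\mu}$, and any two are components with probability at least $e^{-2\mu}$. If $e_{ij}$ unexposed edges join $X_i$ to $X_j$, the covariance of the two events is at most $\pi_ipe_{ij}$. So the number of $X_i$ which are components has variance at most $1+\mu$ times its mean. Apply Chebyshev's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{t:second}(ii)}
\emph{A logarithmic bound.} Let $\ell=\lfloor\log n/(8\lambda)\rfloor$. Exploring from $v$ until $\ell$ vertices are found shows that
\[
\PP[|C_v(G_p)|=\ell]\ge(1-p)^{d\ell}\,\PP[|C_v(G_p)|\ge\ell]\ge n^{-1/4}\,\PP[|C_v(G_p)|\ge\ell].
\]
By part (i), the expected number of components of order $\ell$ is therefore at least $n^{2/3}$. One edge changes this number by at most $2$, so its variance is $O(p|E|)=O(n)$ by the Efron--Stein inequality. Hence \whp{} $L_2\ge\ell$. We may thus assume that $s:=\Psi_b(G)\ge3b\gamma^{-1}\log n$.

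\emph{Slicing.} Let $S_1,\dots,S_m$ be as in the definition of $\Psi_b$. Put $x=b\log m$ and $\phi=x/s\le\gamma/3$. We keep only the sets with $|S_j|\le n/2$, of which there are at least $m/2$.

Every set satisfies $\partial A\ge|A|(1-|A|/d)$, so a non-empty set with $\partial A\le\gamma|A|$ has at least $d/2$ vertices. This applies to $S_j$. Lemma \ref{l:iso}(ii) then gives $x\ge(t/2)^{1/4}$, so $m\to\infty$. By \eqref{e:size}, $|S_j|\le dx^4\le2^{t/2}d$. Lemma \ref{l:iso}(i) now yields
\begin{equation}\label{e:phi}
\phi d\ge\rho(S_j)\ge td_*/5\ge t/5.
\end{equation}

Write $G=G'\square G''$, where $G''$ is the product of the last $\lfloor t/4\rfloor$ base graphs. Its order is $n''\ge2^{\lfloor t/4\rfloor}\ge x$, and its degree is $d''\le td_*/4\le2\rho(S_j)$. The slices $S_j\cap(V(G')\times\{z\})$ have total boundary at most $\partial S_j+|S_j|d''/d\le3\partial S_j$. So one non-empty slice $A\times\{z\}$ satisfies
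\[
\partial(A\times\{z\})\le\min\{3x,3\phi|A|\}\qquad\text{and}\qquad d/2\le|A|\le dx^4.
\]
These properties do not depend on $z$. Taking the most popular $z$, we obtain at least $m/(2n'')$ disjoint sets $A\subseteq V(G')$ with these properties.

Fix such an $A$. Apply Lemma \ref{l:trap}, and split the possible orders of $X$ into $O(\log x)$ dyadic ranges. We find $\sigma\ge\gamma d$ such that, with probability at least $c/\log x$, the graph $G_p[A\times\{z\}]$ has a component $X_z\times\{z\}$ with
\begin{equation}\label{e:piece}
|X_z|\ge\sigma\qquad\text{and}\qquad\zeta(X_z\times\{z\})\le\min\{9yx+C,\ C\phi\sigma\}.
\end{equation}
Choose $X_z$ by a fixed rule, and set $X_z=\varnothing$ if there is none. The sets $X_z$ are independent and identically distributed. Let $r=\lceil\eta s/\sigma\rceil$, where $\eta=\eta(\epsilon)>0$ is small. By \eqref{e:phi}, $s/\sigma\le5x/(\gamma t)$, so $r\le x$.

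\emph{Joining translates.} Take a maximal family of disjoint $r$-vertex trees in $G''$, and let $Y$ be the set it covers. Each component $R$ of $G''-Y$ has fewer than $r$ vertices. It therefore sends at least $\max\{1,|R|(d''-r)\}\ge d''|R|/(2r^2)$ edges to $Y$. So $|Y|\ge n''/(3r^2)$, and there are at least $n''/(3x^3)$ trees.

Call each pair $(A,T)$, with $T$ one of the trees chosen for $A$, a \emph{trial}. There are at least $m/(6x^3)$ trials, and the sets $A\times V(T)$ are disjoint. In a trial, we expose $G_p[A\times\{z\}]$ for each $z\in V(T)$. Then, for each $zz'\in E(T)$, we expose the edges between $X_z\times\{z\}$ and $X_{z'}\times\{z'\}$. The trial \emph{succeeds} if all the $X_z$ are non-empty and all these pairs are joined.

Since $|A|\ge d/2$, a pair is joined with conditional probability
\[
F(X_z,X_{z'})=1-(1-p)^{|X_z\cap X_{z'}|}\ge\frac{|X_z\cap X_{z'}|}{3|A|}.
\]
By the Cauchy--Schwarz inequality, $\EE F\ge\frac13(\EE|X_z|/|A|)^2\ge x^{-9}$. By Lemma \ref{l:sid}, or directly if $r=1$, the trial succeeds with probability at least $x^{-9r}$. A successful trial gives a connected set of order at least $r\sigma\ge\eta s$. Its exposed boundary edges are absent, and it has at most $d\sum_z\zeta(X_z\times\{z\})$ unexposed ones.

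We claim that
\[
x^{-9r}\ge m^{-1/4}\qquad\text{and}\qquad2\lambda\sum_z\zeta(X_z\times\{z\})\le\tfrac12\log m.
\]
If $r=1$, the first bound holds because $x=b\log m$ and $m\to\infty$. The second follows from \eqref{e:piece}, since $18\lambda yb=9/20$. If $r\ge2$, then $r\le2\eta s/\sigma\le10\eta x/(\gamma t)$. As $\log x\le t$, we get $9r\log x\le90\eta x/\gamma$. Also $2\lambda\sum_z\zeta(X_z\times\{z\})\le4\lambda C\eta x$ by \eqref{e:piece}. Both bounds follow for small $\eta$.

The trials are independent, so \whp{} at least $m^{2/3}$ succeed. Lemma \ref{l:isolate} with $\mu=\frac12\log m$ shows that \whp{} $L_2\ge\eta s$. \qed

\section{The characterisation}\label{s:dense}
The products in Theorem \ref{t:main} which violate \eqref{e:star} have very large degree. For such graphs Lemma \ref{l:tree} is not needed, because every vertex has many neighbours in big components. On the other hand, Lemma \ref{l:iso}(ii) is not available. We replace it by the following criterion for connectivity.

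\begin{lemma}\label{l:conn}
Let $H$ be a graph with edge weights $w$. Suppose that, among any $m\ge2$ disjoint non-empty vertex sets, one has boundary weight more than $\Lambda\log m$. Then $H(w)$ is connected with probability tending to $1$ as $\Lambda\to\infty$, uniformly in $H$.
\end{lemma}
\begin{proof}
Let $x_i=2^i\Lambda/12$, and start from the partition with one part. For $i=0,1,\dots$, obtain $\mathcal P_i$ from the previous partition by splitting parts, for as long as possible, along cuts of weight less than $x_i$ in the subgraphs they induce. Eventually all parts are singletons.

If $\mathcal P_i$ has $N_i\ge2$ parts, the total weight between them is less than $x_iN_i$. So $m>N_i/2$ of them have boundary weight at most $4x_i$. Then $m\ge2$, and $N_i<2m\le m^2<e^{8x_i/\Lambda}$. In particular $N_0=1$.

Take a part of $\mathcal P_i$ and contract the parts of $\mathcal P_{i+1}$ inside it. The resulting graph has at most $N=e^{16x_i/\Lambda}$ vertices, and all its cuts have weight at least $x_i$. If all these graphs are connected in $H(w)$, for all $i$, then so is $H(w)$. By Lemma \ref{l:karger}, for $\Lambda\ge160$ the probability that one of them is disconnected at level $i$ is at most
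\[
N\sum_{k\ge1}N^{2k+2}e^{-kx_i}\le\sum_{k\ge1}e^{-kx_i/2}.
\]
The sum of these bounds over $i$ tends to $0$ as $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dense}]
Clearly (a) implies (b).

Assume (c), and let $W$ be the union of the big components of $\Gamma_0$. By Lemma \ref{l:local}(i), \whp{} all other components of $\Gamma_0$ have order at most $\gamma d/2$. We first show that \whp{} every vertex has at least $\eta d$ neighbours in $W$, for some $\eta=\eta(\epsilon)>0$.

Fix $v$ and a set $R$ of $\lfloor\gamma d/2\rfloor$ of its neighbours. Given $R'\subseteq R$, explore the components meeting $R'$, until one is completed with at least $|R'|$ vertices found in total. If all these components have order at most $\gamma d/2$, the total is at most $\gamma d$. By Lemma \ref{l:local}(i), this has probability $O(e^{-c|R'|})$. For small $\eta'>0$, a union bound over the sets $R'$ with $|R'|\ge(1-\eta')|R|$ gives $e^{-\Omega(d)}=o(1/n)$. This proves the assertion.

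Condition on $\Gamma_0$. Take its big components as terminals, the other vertices as free singletons, and the weights $\delta/d$ of the second layer. Apply Lemma \ref{l:moves}(ii), with $\alpha=\eta\delta$, to merge each free vertex along an edge to $W$. Now all parts are big, and all weights are at least $\beta/d$ for some $\beta=\beta(\epsilon)>0$. For every constant $B$ we eventually have $\Psi_B(G)<\gamma d$, so the contracted graph satisfies the hypothesis of Lemma \ref{l:conn} with $\Lambda=\beta B$. Hence \whp{} $W$ lies in one component of $G_p$.

Given $\Gamma_0$ and $G_p-W$, a component $K$ of $G_p-W$ has no edge of $G_p$ to $W$ with probability at most $e^{-\eta\delta|K|}$. So \whp{} $L_2=O(\log n)$. In particular there is only one big component, and Lemma \ref{l:local}(iii) gives its order. This proves (a).

Now suppose that (c) fails. Along a subsequence, $\Psi_B(G)/\log n\to\infty$ for some $B$, and the number $m$ of sets $S_j$ in the definition is constant or tends to infinity. Let $\epsilon$ be so small that $6\lambda yB\le1/2$. Since $\partial S_j=o(|S_j|)$, Lemma \ref{l:trap} applies. Independently, and with probability at least $c$, each $G_p[S_j]$ has a big component $X$ with $2\lambda\zeta(X)\le\frac12\log m+C$. In both cases for $m$, Lemma \ref{l:isolate} shows that $L_2\ge\gamma d=\omega(\log n)$ with probability bounded away from zero. So (b) fails.
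\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
It suffices to treat separately the members of the sequence which satisfy \eqref{e:star} and those which do not. For the former, the equivalence follows from Theorem \ref{t:second}, because $b\to\infty$ as $\epsilon\to0$.

For the latter, note that $n/(n_in_j)\ge2^{t-2}\ge\log^6n$ for all $i\ne j$. So $n_id>n/\log^6n$ for some $i$. Then $d>2^{t-1}/\log^6n\ge\frac12\log^4n$, and Theorem \ref{t:dense} applies.
\end{proof}

\section{Explicit bounds and examples}\label{s:examples}
\subsection{Proof of Corollary \ref{c:explicit}}
Condition \eqref{e:star} is immediate in cases (i) and (iii). In case (ii) it follows from $n/n_i\ge2^{t-2}d_t\ge2^{t-2}d/(Mt)$ and $n/(n_in_j)\ge2^{t-2}$. By Theorem \ref{t:second}(i) and \eqref{e:psi}, it suffices to bound the order of a set $S$ with $|S|\le n/2$ and $\partial S\le B\log n$. By \eqref{e:size}, $|S|\le d\log^4n$.

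(i) Here $|S|\le t^7$. Lemma \ref{l:entropy} gives $\sum_i(d_i-\rho_i)\frac{\log(d_i+1)}{d_i}\le7\log t$, so $d-\rho\le7Mt$. Lemma \ref{l:iso}(i) gives $\rho\ge t/5$. Hence $d\le(1+35M)\rho$, and $|S|=d\,\partial S/\rho=O(\log n)$.

(ii) Lemma \ref{l:iso}(i) gives $\rho\ge td_*/5\ge d/(5M)$, so again $|S|=O(\log n)$.

(iii) Let the base graph have order $N$ and degree $D$. If $\rho\ge d/2$, then $|S|\le2B\log n$. Otherwise Lemma \ref{l:entropy} gives $D\le|S|^{2/t}$. With the AM--GM inequality it also gives $|S|^{-1/t}\le\rho/t+1/N$. Since $|S|^{1/t}\le(tN)^{5/t}\le2N/3$, we get $\rho\ge\frac t3|S|^{-1/t}$. Thus $B\log n\ge\partial S\ge\frac13|S|^{1-3/t}$. \qed

\subsection{Sharpness of the hypotheses}
\paragraph{Base graphs of order $\omega(t)$.} Let $G=K_D\square Q^{t-1}$, where $D/t\to\infty$ and $D\le t^2$. The $m=2^{t-1}$ copies of $K_D$ have boundary at most $t-1\le2\log m$, so $\Psi_2(G)\ge D$. For small $\epsilon$, Theorem \ref{t:second}(ii) gives $L_2\ge cD=\omega(\log n)$ \whp.

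\paragraph{Condition \eqref{e:star}.} Let $D=2^t$. Form a regular graph $H$ from two copies of $K_D$ by deleting an edge from each and adding two edges between them. In $G=H\square Q^{t-1}$, the left side of \eqref{e:star} is $O(n)$. Only $D$ edges join the two halves of $G$, and all are absent with probability $e^{-\lambda}+o(1)$. By Lemma \ref{l:local}(ii), \whp{} each half has at most $(y/2+o(1))n$ vertices in big components. So $L_1\le(y/2+o(1))n$ with probability bounded away from zero.

\paragraph{Bounded degree.} Let $G=C_N\square C_N\square C_N\square Q^{t-3}$, with $N$ even and $\log N=\Theta(2^t/\sqrt t)$. There are $N^3/2$ pairwise non-adjacent copies of $Q^{t-3}$. Independently, each contains a component of order $\Omega(2^t)$ and has no edge of $G_p$ leaving it with probability $e^{-O(2^t/t)}$. So \whp{} $L_2=\Omega(2^t)=\omega(\log n)$, although $\log n\le2^t$.

\paragraph{The range of the characterisation.} Let $D=3t$ and $h=(D+1)^32^{t-3}$. Let $H_0$ be a $D$-regular graph on $N$ vertices, with $\log N=\Theta(th)$, in which every set $A$ with $|A|\le N/2$ has $\Omega(D|A|)$ boundary edges. A blow-up of a cubic spectral expander will do.

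Greedily choose $N^{1-o(1)}$ edges of $H_0$ at mutual distances at least $4h$. Replace each chosen edge $uv$ by a \emph{gadget}: a new copy of $K_{D+1}$ with one edge $u'v'$ removed, attached by the edges $uu'$ and $vv'$. Call the resulting $D$-regular graph $H$. Each $A\subseteq V(H)$ with $|A|\le N/2$ has $\Omega(D|A\cap V(H_0)|)$ boundary edges. Let $G=H\square H\square H\square Q^{t-3}$. It satisfies \eqref{e:star}, and $\log n=2^{(1+o(1))t}$.

Call a product of three gadgets and $Q^{t-3}$ a \emph{box}. There are $n^{1-o(1)}$ disjoint boxes, each of order $h$ and boundary $\frac{6h}{(D+1)d}\le h/t^2$. Taking unions of $\lfloor t^2\log n/(2h)\rfloor$ boxes shows that $\Psi_1(G)\ge\frac14t^2\log n$.

Nevertheless, $G$ has the ERCP at every $\epsilon$. Let $S$ be connected with $2h\le|S|\le d\log^4n$, and note that $d\log^4n\le N/2$. If $S$ meets at least two boxes, then it has vertices at each distance $1,\dots,h$ from every box it meets, and these are all distinct. So in every case at least half of $S$ lies outside the boxes. Each such vertex has one of its first three coordinates in $V(H_0)$. Summing over the copies of $H$ in these three directions gives $\partial S=\Omega(|S|)$. Lemmas \ref{l:giant} and \ref{l:local}(i) now give the ERCP.

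\section{Discussion and possible future research directions}\label{s:discussion}
For regular products with $\log n\le2^{t/10}$, the only obstruction to the ERCP is a large family of disjoint sets with small boundary. We have not determined the best constant in the exponent, and the last example suggests the following.

\begin{question}
Does Theorem \ref{t:main} hold whenever $\log n\le2^{\alpha t}$ for a constant $\alpha<1$?
\end{question}

In that example the sets with small boundary are too far apart to be joined cheaply. A criterion valid for all orders would presumably have to involve distances as well as cuts.

The two bounds in Theorem \ref{t:second} use different constants $b$ and $B$. They determine the order of $L_2$ whenever $\Psi_B=O(\Psi_b)$. However, $\Psi_B$ can jump as $B$ varies, as it does for $K_D\square Q^{t-1}$. It would be interesting to locate, in general, the values of $\epsilon$ at which the order of $L_2$ changes. Finally, the question in \cite{DEKK22} also concerns irregular base graphs, which our results do not cover.

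\begin{thebibliography}{99}
\bibitem{AKS82} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica}, 2:1--7, 1982.
\bibitem{BK02} A.~Bencz\'ur and D.~R. Karger. Randomized approximation schemes for cuts and flows in capacitated graphs. arXiv:cs/0207078.
\bibitem{BKL92} B.~Bollob\'as, Y.~Kohayakawa, and T.~\L uczak. The evolution of random subgraphs of the cube. \emph{Random Structures Algorithms}, 3:55--90, 1992.
\bibitem{DERST26} S.~Diskin, P.~Easo, R.~R. Radhakrishnan, B.~Sudakov, and V.~Tassion. Supercritical sharpness of percolation. arXiv:2603.03257.
\bibitem{DEKK22} S.~Diskin, J.~Erde, M.~Kang, and M.~Krivelevich. Percolation on high-dimensional product graphs. arXiv:2209.03722.
\bibitem{DEKK23} S.~Diskin, J.~Erde, M.~Kang, and M.~Krivelevich. Percolation on irregular high-dimensional product graphs. \emph{Combin. Probab. Comput.}, 33:377--403, 2024.
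\bibitem{DK24} S.~Diskin and M.~Krivelevich. Components, large and small, are as they should be I: supercritical percolation on regular graphs of growing degree. arXiv:2408.04597.
\bibitem{DS24} S.~Diskin and W.~Samotij. Isoperimetry in product graphs. arXiv:2407.02058.
\bibitem{ER60} P.~Erd\H{o}s and A.~R\'enyi. On the evolution of random graphs. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 5:17--61, 1960.
\bibitem{G99} G.~Grimmett. \emph{Percolation}. Springer, second edition, 1999.
\bibitem{HST26} I.~Hartarsky, F.~Severo, and A.~Teixeira. Weighted isoperimetry implies percolation. arXiv:2609.07768.
\bibitem{H22} T.~Hutchcroft. Transience and anchored isoperimetric dimension of supercritical percolation clusters. arXiv:2207.05226.
\bibitem{KS96} D.~R. Karger and C.~Stein. A new approach to the minimum cut problem. \emph{J. ACM}, 43:601--640, 1996.
\bibitem{L22} L.~Lichev. The giant component after percolation of product graphs. \emph{J. Graph Theory}, 99:651--670, 2022.
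\bibitem{S93} A.~Sidorenko. A correlation inequality for bipartite graphs. \emph{Graphs Combin.}, 9:201--204, 1993.
\end{thebibliography}
\end{document}
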